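\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vect}{\operatorname{vec}}
\newcommand{\diag}{\operatorname{diag}}

\title{A short proof of the Bahadur representation for\\ robust low-rank data matrix approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feng and He [\textit{Ann. Statist.} \textbf{42} (2014) 190--210] estimate the column effects of a low-rank data matrix by trimmed least squares, and their main theorem is a Bahadur representation of the estimate. We give a short, self-contained proof. The trimmed second moments depend monotonically on the trimming parameters, so Chebyshev's inequality at finitely many points gives the required uniform expansion. The theorem is not correct as printed: we show by examples that its score must be amended when the rank exceeds one, and that a consistency condition on the errors is needed. We prove the amended theorem for every rank and every root-$n$ consistent initial estimate, with the original moment and smoothness conditions taken uniformly over the rows.
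\end{abstract}

\section{Introduction}

Trimming is among the oldest ways of protecting least squares from outliers. One computes a preliminary fit, discards the observations with extreme residuals, and fits again. The second fit then depends on the first, and its asymptotic expansion contains a term for the initial estimate. Ruppert and Carroll (1980) obtained such an expansion for linear regression, and Lopuha\"a (1999) obtained one for reweighted estimates of location and scatter.

Feng and He (2014) applied the idea to an $n\times m$ data matrix whose rows follow the model
\begin{equation}\label{model}
y_i=\sum_{k=1}^r\theta_{ki}\phi_k+\varepsilon_i,\qquad i=1,\ldots,n,
\end{equation}
with random row effects $\theta_{ki}$, fixed column effects $\phi_k$, and fixed $r<m$. Their Theorem 3.1 is a Bahadur representation for the trimmed least squares estimate of the $\phi_k$. Its proof is in a supplement, which we have not consulted. The preparatory lemmas stated in the article include a representation of the residual quantiles and a consistency theorem. The untrimmed case was derived by Feng and He (2009) from the general theory of M-estimators in He and Shao (1996).

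The difficulty is that the weights are discontinuous functions of an initial estimate computed from the same data. An expansion is therefore needed uniformly in the trimming parameters. We obtain it from the inequality
\begin{equation}\label{basic}
\{1(a\ge0)-1(b\ge0)\}(a-b)\ge0 .
\end{equation}
The gradient of a squared residual with respect to the column effects is also the score of the least squares problem. Summing \eqref{basic} over the rows thus shows that the trimmed score is, up to small errors, a monotone map of the trimming parameters. A monotone map that is nearly linear on a finite net is nearly linear between the points of the net. After this, the representation can be read from the eigenvalue equation. We need no maximal inequality for this argument, no representation of the quantiles and no general theory of M-estimation.

That monotonicity or convexity turns pointwise into uniform convergence is a known principle; see Brown (1985), Ritov (1987), Pollard (1991) and Niemiro (1992). Our contribution is to apply it to the trimming step. The linearization of the eigenvalue equation is classical [Anderson (1963)].

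For $r\ge2$ the least squares criterion determines only a subspace, and a basis must be chosen. The argument just described proves the whole representation for the basis nearest to the initial estimate. We also treat the basis of singular vectors. Its $r(r-1)/2$ angles within the subspace need one further lemma, which we prove by the chaining method of Dudley (1978).

The theorem cannot be proved literally as printed, because in that form it is false. Our statement departs from it in three ways.
\begin{enumerate}
\item For $r\ge2$ the printed score has nonzero mean, even for Gaussian data. We correct it. For $r=1$ it is unchanged.
\item Symmetry of the errors does not make the trimmed estimate consistent. We add a condition which, for jointly symmetric errors and apart from tied eigenvalues, is necessary for consistency.
\item The original conditions do not say that the moments and the differentiability are uniform over the rows. We assume that they are. This adds nothing when the rows are identically distributed or come from a fixed finite set of distributions.
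\end{enumerate}

Section~\ref{proc} defines the estimate, Section~\ref{asym} states the representation, and Section~\ref{ex} gives the counterexamples. The conditions are collected in Appendix~\ref{ass} and the proofs in Appendix~\ref{proofs}. The tests of dimensionality in Feng and He (2014) are not considered here.

\section{Estimation procedure}\label{proc}

Write $\Phi=(\phi_1,\ldots,\phi_r)$ and fix $0<\alpha<1/2$. Norms and inner products are Euclidean for vectors and Frobenius for matrices.

\begin{description}
\item[Step 0.] Take any $m\times r$ estimate $\hat\Phi$ with $\hat\Phi-\Phi=O_p(n^{-1/2})$.
\item[Step 1.] Put $\hat e_i=(I_m-\hat\Phi\hat\Phi^T)y_i$, let $\hat\xi_\tau$ be the $\lceil n\tau\rceil$th smallest of the $\|\hat e_i\|^2$, and set $\hat w_i=1(\hat\xi_\alpha<\|\hat e_i\|^2\le\hat\xi_{1-\alpha})$. Let $\tilde\Phi=(\tilde\phi_1,\ldots,\tilde\phi_r)$ minimize
\begin{equation}\label{crit}
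\sum_{i=1}^n\hat w_i\|(I_m-\Psi\Psi^T)y_i\|^2\qquad\text{subject to }\Psi^T\Psi=I_r .
\end{equation}
\end{description}

With $\hat S=n^{-1}\sum_i\hat w_iy_iy_i^T$, the criterion equals $n(\tr\hat S-\tr\Psi^T\hat S\Psi)$. Its minimizers are therefore the orthonormal bases of a leading $r$-dimensional invariant subspace of $\hat S$. We consider two choices, which agree when $r=1$.
\begin{description}
\item[(N1)] $\tilde\Phi$ is a minimizer nearest to $\hat\Phi$.
\item[(N2)] $\tilde\phi_j$ is the $j$th eigenvector of $\hat S$, with $\tilde\phi_j^T\hat\phi_j\ge0$. These are the right singular vectors of the trimmed data matrix.
\end{description}

\section{Asymptotic properties}\label{asym}

Let $Q=I_m-\Phi\Phi^T$. Split each row into
\[
z_i=(z_{i1},\ldots,z_{ir})^T=\Phi^Ty_i\qquad\text{and}\qquad e_i=Qy_i=Q\varepsilon_i .
\]
Let $\xi_\tau$ be the $\tau$th quantile of $\|e_i\|^2$, and let $w_i=1(\xi_\alpha<\|e_i\|^2\le\xi_{1-\alpha})$. With $\mu_k^2$ and $\sigma_k^2$ as in Appendix~\ref{ass}, define
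\[
W=E(w_1\varepsilon_1\varepsilon_1^T),\qquad
\Sigma=(1-2\alpha)\sum_{k=1}^r(\mu_k^2+\sigma_k^2)\phi_k\phi_k^T+W,
\]
and $\Lambda=\Phi^T\Sigma\Phi$, $\Gamma=Q\Sigma Q$. Finally, put $\varphi_0=\vect\Phi$, $\hat\varphi=\vect\hat\Phi$, $\tilde\varphi=\vect\tilde\Phi$, and
\[
\vartheta_0=(0,\varphi_0^T)^T,\qquad \hat\vartheta_\tau=(\hat\xi_\tau-\xi_\tau,\hat\varphi^T)^T .
\]

\begin{theorem}\label{main}
Let the data follow \eqref{model}, let $\hat\varphi$ be root-$n$ consistent, and suppose that \textup{(M1)--(M6)}, \textup{(E1)--(E3)} and \textup{(U1)--(U2)} hold. In each of the two cases below, $\tilde\varphi$ is root-$n$ consistent and
\begin{equation}\label{baha}
\tilde\varphi-\varphi_0=-(nD_0)^{-1}\sum_{i=1}^nw_i\begin{pmatrix}b_{1i}\\ \vdots\\ b_{ri}\end{pmatrix}
+G_n\begin{pmatrix}\hat\vartheta_{1-\alpha}-\vartheta_0\\ \hat\vartheta_\alpha-\vartheta_0\end{pmatrix}+o_p(n^{-1/2}),
\end{equation}
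where $D_0$ is nonsingular and $G_n$ is a nonrandom $mr\times2(mr+1)$ matrix with $\|G_n\|=O(1)$.
\begin{itemize}
\item[\textup{(a)}] Under \textup{(N1)},
\[
b_{ji}=-2z_{ij}e_i,\qquad D_0=2(\Lambda\otimes I_m-I_r\otimes\Gamma).
\]
\item[\textup{(b)}] Under \textup{(N2)}, if \textup{(M7)} also holds,
\[
b_{ji}=2z_{ij}^2\phi_j-2z_{ij}y_i,
\]
and $D_0$ is block diagonal with blocks $D_j=2(\lambda_jI_m-\Sigma+\phi_j\phi_j^T)$.
\end{itemize}
\end{theorem}

The matrix $G_n$ is identified in the proof. The score printed by Feng and He (2014) is, in our notation,
\begin{equation}\label{printed}
2z_{ij}^2\phi_j-z_{ij}y_i-\sum_{k=1}^rz_{ik}y_i .
\end{equation}
For $r=1$ it equals the score in both (a) and (b). For $r\ge2$, deleting its terms with $k\ne j$ gives the score in (b), which agrees up to sign with the least squares score in Theorem 2.2 of Feng and He (2009).

\begin{remark}\label{nec}
Suppose that $\varepsilon_1$ and $-\varepsilon_1$ have the same law. Then (M6)(i) holds, and Lemma~\ref{rate} gives $\hat S\to\Sigma$ in probability. If $\tilde\Phi$ is consistent, passing to the limit shows that $\Phi$ spans a leading invariant subspace of $\Sigma$. Under (N2) it also shows that the $\phi_j$ are the ordered eigenvectors of $\Sigma$. Apart from ties, this is all that (M6) and (M7) require.
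\end{remark}

\section{Examples}\label{ex}

The examples below satisfy all the conditions of Feng and He (2014). The rows are identically distributed, and their law is a finite mixture of nondegenerate normal laws. Hence (E1), (E2), (U1) and (U2) hold, and so does (E3), by the criterion in Remark A.1 of that paper. The entries of $\varepsilon_i$ are independent, identically distributed and symmetric. We take $\hat\Phi=\Phi$. By Lemma~\ref{rate}, $\hat S\to\Sigma$ and the term of \eqref{baha} containing $G_n$ tends to zero, in probability.

\subsection{The printed score}
Let $r\ge2$, and let all effects and errors be centered normal, with $\sigma_1^2>\cdots>\sigma_r^2>\sigma^2/(1-2\alpha)$. Then $\Sigma\phi_k=\lambda_k\phi_k$ with $\lambda_k>0$. The product of $w_i$ and \eqref{printed} has mean $-\sum_{k\ne j}\lambda_k\phi_k\ne0$. With that score, the right side of \eqref{baha} has a nonzero limit for every nonsingular $D_0$. No consistent estimate can satisfy such a representation.

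\subsection{The eigenvalue gap}
Let $m=2$, $r=1$, $\phi_1=(1,0)^T$ and $\theta_{1i}\sim N(0,\alpha/4)$. Let each error be distributed as $X+sZ$, where $Z$ is standard normal and $X$ is independent of $Z$, symmetric on $\{-1,0,1\}$, with $P(X=0)=\alpha/2$. Then $\Sigma$ is diagonal, with
\[
\Sigma_{11}=(1-2\alpha)(1-\alpha/4+s^2),\qquad \Sigma_{22}\ge(1-2\alpha)\xi_\alpha .
\]
Since $\xi_\alpha\to1$ as $s\to0$, we have $\Sigma_{22}>\Sigma_{11}$ for small $s$. The estimate is then asymptotically orthogonal to $\phi_1$. But $E(w_ib_{1i})=0$, so the right side of \eqref{baha} tends to zero for every $D_0$ and bounded $G_n$. Thus the representation fails without (M6)(iii), even in rank one.

\subsection{Bias from trimming}
Let $m=2$, $r=1$, $\phi_1=(\cos a,\sin a)^T$, $\nu=(-\sin a,\cos a)^T$, and let the row effects be standard normal. Let the errors have law $(1-p)N(0,1)+pN(0,T^2)$, with $0<p<\alpha$ and $\sin a=1/T$. Given the two error variances $v_1,v_2$, the variables $\phi_1^T\varepsilon_i$ and $\nu^T\varepsilon_i$ are jointly normal with covariance $(v_2-v_1)\sin a\cos a$. Regressing the first on the second gives
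\[
\nu^T\Sigma\phi_1=p(1-p)(T^2-1)\sin a\cos a\,\{\kappa(T^2-1+T^{-2})-\kappa(2-T^{-2})\},
\]
where $\kappa(v)=E\{Z^21(\xi_\alpha<vZ^2\le\xi_{1-\alpha})\}$. As $T\to\infty$, only mass $p<\alpha$ of $\|e_i\|^2$ escapes to infinity, so the two quantiles have distinct finite limits. The first $\kappa$ therefore tends to zero and the second to a positive number. For large $T$, (M6)(ii) fails, and the estimate is inconsistent by Remark~\ref{nec}.

\appendix
\section{Assumptions}\label{ass}

\subsection{Model assumptions}
The first five conditions are those of Feng and He (2014).
\begin{description}
\item[(M1)] $\Phi^T\Phi=I_r$.
\item[(M2)] The $\theta_{ki}$ are independent, with means $\mu_{ki}$, variances $\sigma_k^2$ and finite fourth moments, and $\sum_i\mu_{ki}\mu_{li}=0$ for $k\ne l$.
\item[(M3)] The $\varepsilon_i$ are independent and identically distributed with finite fourth moment. Each coordinate is symmetric about zero with variance $\sigma^2$.
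\item[(M4)] The row effects are independent of the errors.
\item[(M5)] $n^{-1}\sum_i\mu_{ki}^2\to\mu_k^2<\infty$, and $\mu_k^2+\sigma_k^2$ is strictly decreasing in $k$.
\end{description}
The next two are the consistency conditions discussed in Remark~\ref{nec}.
\begin{description}
\item[(M6)] (i) $E(w_1\varepsilon_1)=0$; (ii) $Q\Sigma\Phi=0$; (iii) $\lambda_{\min}(\Lambda)>\lambda_{\max}(\Gamma)$.
\item[(M7)] $\Lambda=\diag(\lambda_1,\ldots,\lambda_r)$ with $\lambda_1>\cdots>\lambda_r$.
\end{description}
Both hold, for instance, if the errors are spherically symmetric and $(1-2\alpha)(\mu_r^2+\sigma_r^2)>\sigma^2$. In that case $W=\kappa_1\Phi\Phi^T+\kappa_2Q$ with $0\le\kappa_1,\kappa_2\le\sigma^2$.

\subsection{Regularity assumptions}
For $\vartheta=(\delta,(\vect\Psi)^T)^T$ and $\tau\in\{\alpha,1-\alpha\}$, let
\[
F_{\tau j}(\vartheta)=n^{-1}\sum_{i=1}^nE\bigl[1\{\|(I_m-\Psi\Psi^T)y_i\|^2\le\xi_\tau+\delta\}\,y_iy_i^T\phi_j\bigr].
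\]
Conditions (E1)--(E3) are again those of Feng and He (2014).
\begin{description}
\item[(E1)] $\|e_1\|^2$ has a density $g$ that is continuous near $\xi_\tau$, with $g(\xi_\tau)>0$.
\item[(E2)] $y_i$ has a weakly differentiable density $f_i$, and $n^{-1}\sum_i\int\|y\|\,\|\nabla f_i(y)\|\,dy=O(1)$.
\item[(E3)] Each summand of $F_{\tau j}$ is differentiable at $\vartheta_0$, and the derivative $H_{\tau j}$ of $F_{\tau j}$ there is $O(1)$.
\end{description}
Uniformity over the rows means the following.
\begin{description}
\item[(U1)] $n^{-1}\sum_iE\|y_i\|^4=O(1)$.
\item[(U2)] $n^{1/2}\{F_{\tau j}(\vartheta_0+n^{-1/2}h)-F_{\tau j}(\vartheta_0)\}-H_{\tau j}h\to0$, uniformly for bounded $h$.
\end{description}
Both follow from (M2), (M3) and (E3) when the laws of the rows belong to a fixed finite set. Condition (U1) also follows from the assumptions of Feng and He (2009).

\section{Proofs}\label{proofs}

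We fix $\tau\in\{\alpha,1-\alpha\}$, write $\xi=\xi_\tau>0$, and suppress $\tau$ where possible. The letter $C$ denotes constants that do not depend on $n$. The first lemma says that few rows lie near the trimming boundary.

\begin{lemma}\label{band}
For all $s$ near $\xi^{1/2}$ and all small $\delta>0$,
\[
n^{-1}\sum_{i=1}^nP\bigl\{\bigl|\|e_i\|-s\bigr|\le\delta(1+\|z_i\|)\bigr\}\le C\delta .
\]
\end{lemma}

\begin{proof}
By (E1), $P(|\|e_i\|-s|\le2\delta)\le C\delta$. Next use coordinates $y=(z,\rho\omega)$, where $\rho\omega$ is the polar form of $Qy$ in dimension $k=m-r$. Along almost every ray, $f_i$ is locally absolutely continuous and has lower limit zero at infinity. Hence
\[
\rho^{k-1}f_i(z,\rho\omega)\le\int_0^\infty\|\nabla f_i(z,v\omega)\|\,v^{k-1}\,dv .
\]
Integration over $|\rho-s|\le2\delta\|z\|$, and then over $\omega$ and $z$, gives
\[
P\bigl(\bigl|\|e_i\|-s\bigr|\le2\delta\|z_i\|\bigr)\le4\delta\int\|y\|\,\|\nabla f_i(y)\|\,dy .
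\]
Add the two bounds, average over $i$, and use (E2).
\end{proof}

We now introduce local parameters $h=(d,A)\in\mathbb R\times\mathbb R^{m\times r}$, identified with vectors in $\mathbb R^{mr+1}$. The residual of $y_i$ from $\Phi+n^{-1/2}A$ is
\begin{equation}\label{resid}
e_i(A)=e_i-n^{-1/2}(Az_i+\Phi A^Ty_i)-n^{-1}AA^Ty_i .
\end{equation}
Put
\[
t_i(h)=n^{1/2}\{\xi-\|e_i(A)\|^2\}+d,\qquad I_i(h)=1\{t_i(h)\ge0\}.
\]
Fix $M>0$ and let $\|h\|\le M+1$. We have $\|e_i(A)-e_i\|\le Cn^{-1/2}\|y_i\|$ and $\|y_i\|\le\|z_i\|+s+|\|e_i\|-s|$. So there is $c=c(M)$ such that, for large $n$ and $s$ near $\xi^{1/2}$, the indicators of $\|e_i(A)\|\le s$ and $\|e_i\|\le s$ differ only on the event
\[
B_i(s)=\bigl\{\bigl|\|e_i\|-s\bigr|\le cn^{-1/2}(1+\|z_i\|)\bigr\}.
\]
Likewise, after enlarging $c$, $I_i(h)\ne I_i(0)$ only on $B_i=B_i(\xi^{1/2})$. Lemma~\ref{band}, (U1) and the Cauchy--Schwarz inequality give
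\begin{equation}\label{few}
N_n:=\sum_i1_{B_i}=O_p(n^{1/2}),\qquad n^{-1}\sum_iE(\|y_i\|^21_{B_i})\to0 .
\end{equation}

Let $\hat h_\tau=n^{1/2}(\hat\vartheta_\tau-\vartheta_0)$ and $S=n^{-1}\sum_iw_iy_iy_i^T$. Restoring the index $\tau$, we have
\begin{equation}\label{weights}
\hat w_i-w_i=\{I_{i,1-\alpha}(\hat h_{1-\alpha})-I_{i,1-\alpha}(0)\}-\{I_{i,\alpha}(\hat h_\alpha)-I_{i,\alpha}(0)\}.
\end{equation}

\begin{lemma}\label{rate}
We have $\hat h_\tau=O_p(1)$, $S-ES=O_p(n^{-1/2})$ and $\hat S\to\Sigma$ in probability. Of \textup{(M6)} and \textup{(M7)}, only \textup{(M6)(i)} is used.
\end{lemma}

\begin{proof}
Choose $M$ so that the event $n^{1/2}\|\hat\Phi-\Phi\|\le M$ has probability close to one, and work on this event. Fix $d\ne0$ and put $s^2=\xi+n^{-1/2}d$. The count $\#\{i:\|e_i\|\le s\}$ has mean $n\tau+\{g(\xi)d+o(1)\}n^{1/2}$ and variance at most $n$. It differs from $\#\{i:\|\hat e_i\|\le s\}$ by at most $\sum_i1_{B_i(s)}$. For large $n$, this sum has mean at most $Cn^{1/2}$, with $C$ free of $d$. By the inequalities of Markov and Chebyshev, $\#\{i:\|\hat e_i\|\le s\}-n\tau$ has the sign of $d$, except with probability at most $C/|d|+o(1)$. Hence $\hat\xi_\tau-\xi_\tau=O_p(n^{-1/2})$.

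Now \eqref{few} and \eqref{weights} give $\hat S-S=o_p(1)$, and (U1) gives $S-ES=O_p(n^{-1/2})$. Since $w_i$ depends only on $\varepsilon_i$, conditions (M2), (M4) and (M6)(i) yield
\begin{equation}\label{mean}
ES=(1-2\alpha)\sum_k\Bigl(n^{-1}\sum_i\mu_{ki}^2+\sigma_k^2\Bigr)\phi_k\phi_k^T+W ,
\end{equation}
which tends to $\Sigma$ by (M5).
\end{proof}

The next lemma is the main step. Define the $m\times r$ matrices
\[
U_n(h)=n^{-1/2}\sum_{i=1}^n\{I_i(h)-I_i(0)\}e_iz_i^T,\qquad L_nh=(QH_{\tau1}h,\ldots,QH_{\tau r}h).
\]
The linear maps $L_n$ are bounded, by (E3).

\begin{lemma}\label{mono}
For every $M$, $\sup_{\|h\|\le M}\|U_n(h)-L_nh\|\to0$ in probability.
\end{lemma}

\begin{proof}
Write $R_n(h)=U_n(h)-L_nh$. For fixed $h$ with $\|h\|\le M+1$, (U2) gives $ER_n(h)\to0$. On $B_i$ we have $\|e_i\|\le C(1+n^{-1/2}\|y_i\|)$. So the variances of the entries of $R_n(h)$ are at most
\[
Cn^{-1}\sum_iE\bigl(\|y_i\|^21_{B_i}+n^{-1}\|y_i\|^4\bigr)\to0 .
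\]
Thus $R_n(h)\to0$ in probability for each such $h$.

Since $e_i^T\Phi=0$, \eqref{resid} gives, uniformly for $\|h\|\le M+1$,
\[
t_i(h)=t_i(0)+d+2\langle A,e_iz_i^T\rangle+O(n^{-1/2}\|y_i\|^2).
\]
Apply \eqref{basic} to $t_i(h)$ and $t_i(h')$, sum over $i$, and divide by $n^{1/2}$. Only rows for which $B_i$ occurs contribute. Hence, simultaneously for all $h$ and $h'=(d',A')$ of norm at most $M+1$,
\begin{equation}\label{key}
0\le2\langle A-A',U_n(h)-U_n(h')\rangle+|d-d'|\,n^{-1/2}N_n+\rho_n ,
\end{equation}
where $\rho_n=Cn^{-1}\sum_i\|y_i\|^21_{B_i}=o_p(1)$.

Fix $0<\eta\le1/2$ and a finite $\eta^2$-net $\mathcal N$ of the ball of radius $M+1$. Given $\|h\|\le M$ with $R=R_n(h)\ne0$, choose $h'\in\mathcal N$ within $\eta^2$ of $(d,A+\eta R/\|R\|)$. Then
\[
|d-d'|\le\eta^2,\qquad\|h-h'\|\le2\eta,\qquad2\langle A-A',R\rangle\le-\eta\|R\| .
\]
Substitute $U_n(h)-U_n(h')=R-R_n(h')+L_n(h-h')$ in \eqref{key} and divide by $\eta$. This gives
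\[
\sup_{\|h\|\le M}\|R_n(h)\|\le\eta\,(8\|L_n\|+n^{-1/2}N_n)+4\max_{h'\in\mathcal N}\|R_n(h')\|+\rho_n/\eta .
\]
The last two terms are $o_p(1)$ for fixed $\eta$. The coefficient of $\eta$ is $O_p(1)$ and does not depend on $\eta$. Let $n\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Put
\[
\ell_j=H_{1-\alpha,j}(\hat\vartheta_{1-\alpha}-\vartheta_0)-H_{\alpha j}(\hat\vartheta_\alpha-\vartheta_0)=O_p(n^{-1/2}).
\]
By \eqref{weights} and Lemmas~\ref{rate} and~\ref{mono},
\begin{equation}\label{off}
Q\hat S\Phi=n^{-1}\sum_iw_ie_iz_i^T+Q(\ell_1,\ldots,\ell_r)+o_p(n^{-1/2}).
\end{equation}
The first term on the right is $QS\Phi$, which has mean zero by \eqref{mean} and (M6)(ii). So $Q\hat S\Phi=O_p(n^{-1/2})$.

By (M6), $\Phi$ spans the leading invariant subspace of $\Sigma$, and the corresponding eigenvalues are separated from the rest. Since $\hat S\to\Sigma$, the fitted subspace has an orthonormal basis converging to $\Phi$. The basis (N1) is at least as close to $\hat\Phi$, so $\Delta=\tilde\Phi-\Phi=o_p(1)$. Write $\Delta=X+\Phi T$, with $X=Q\tilde\Phi$ and $T=\Phi^T\Delta$.

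We have $\hat S\tilde\Phi=\tilde\Phi\tilde\Lambda$, where $\tilde\Lambda=\tilde\Phi^T\hat S\tilde\Phi\to\Lambda$. Multiplication by $Q$ gives $X\tilde\Lambda-Q\hat SQX=Q\hat S\Phi(I_r+T)$, and therefore
\begin{equation}\label{X}
X\Lambda-\Gamma X=Q\hat S\Phi+o_p(\|X\|+n^{-1/2}).
\end{equation}
The map $X\mapsto X\Lambda-\Gamma X$ has matrix $D_0/2$, which is positive definite by (M6)(iii). Hence $X=O_p(n^{-1/2})$.

Orthonormality of $\tilde\Phi$ gives $T+T^T=-\Delta^T\Delta$. By (N1), $\tr(\hat\Phi^T\tilde\Phi O)$ is maximized over orthogonal $O$ at $O=I_r$, so $\hat\Phi^T\tilde\Phi$ is symmetric. With $\hat\Delta=\hat\Phi-\Phi$, this matrix is $I_r+T+\hat\Delta^T\Phi+\hat\Delta^T\Delta$. These two facts give
\begin{equation}\label{T}
2T=\Phi^T\hat\Delta-\hat\Delta^T\Phi+o_p(\|\Delta\|).
\end{equation}
Thus $\Delta=O_p(n^{-1/2})$, and \eqref{off}--\eqref{T} yield \eqref{baha}. The term containing $G_n$ is
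\[
2D_0^{-1}\vect\{Q(\ell_1,\ldots,\ell_r)\}+\tfrac12\vect\{\Phi(\Phi^T\hat\Delta-\hat\Delta^T\Phi)\},
\]
which is a linear function of the $\hat\vartheta_\tau-\vartheta_0$ with bounded nonrandom coefficients.
\end{proof}

This completes the proof for the basis (N1) in every rank, and for (N2) when $r=1$. For singular vectors with $r\ge2$ we also need the entries $\phi_k^T\hat S\phi_j$, $k\ne j$, which do not occur in \eqref{key}. We treat them by Dudley's argument, using three textbook facts [see van der Vaart and Wellner (1996), Sections 2.2, 2.3 and 2.6]. Here the $\zeta_i$ are independent random signs.
\begin{itemize}
\item[(F1)] For independent integrable processes $X_i$, $E\sup|\sum_i(X_i-EX_i)|\le2E\sup|\sum_i\zeta_iX_i|$.
\item[(F2)] Half-spaces of $\mathbb R^p$ cut out at most $(q+1)^{p+1}$ subsets of any $q$ points.
\item[(F3)] For $N$ vectors $v$ of norm at most $a$, $E\max_v|\sum_i\zeta_iv_i|\le Ca(\log2N)^{1/2}$.
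\end{itemize}

\begin{lemma}\label{angles}
Let $V_n(h)=n^{-1/2}\sum_i\{I_i(h)-I_i(0)\}z_{ij}z_{ik}$. For every $M$,
\[
\sup_{\|h\|<M}|V_n(h)-\phi_k^TH_{\tau j}h|\to0\quad\text{in probability}.
\]
\end{lemma}

\begin{proof}
By (U2), it suffices to bound $V_n-EV_n$. The supremum may be restricted to rational $h$, by approximating $d$ from above and $A$ much faster. Put $a_i=n^{-1/2}z_{ij}z_{ik}1_{B_i}$ and $a^2=\sum_ia_i^2$.

Condition on the data and suppose $a>0$. Give the finite set of vectors $u=(I_i(h))_{i\le n}$ the distance $\{\sum_ia_i^2|u_i-u_i'|/a^2\}^{1/2}$. For $l\ge0$, take a maximal subset with distances exceeding $2^{-l}$, and let $K_l$ be its size. For $l=0$ take the single vector $(I_i(0))_{i\le n}$. Draw $q=\lceil2\cdot4^l\log K_l\rceil$ indices independently with probabilities $a_i^2/a^2$. Two given members agree at all these indices with probability at most $K_l^{-2}$, so some draw distinguishes all members. Each $I_i(h)$ is the indicator of a half-space evaluated at $y_iy_i^T$. By (F2), $K_l\le(q+1)^{m^2+1}$, whence $\log K_l\le C(l+1)$.

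Telescope each $u$ through its nearest points in these subsets. At level $l$ there are at most $K_lK_{l-1}$ increments, each of length at most $3\cdot2^{-l}$. So (F1) and (F3) give
\[
E\sup_h|V_n(h)-EV_n(h)|\le C\,Ea\sum_{l\ge1}2^{-l}(l+1)^{1/2}\le C\,Ea .
\]

It remains to show that $Ea\to0$. As $Ea^2=O(1)$, convergence in probability suffices. Let $\theta_i=(\theta_{1i},\ldots,\theta_{ri})^T$. By (U1), $\max_i\|\theta_i\|\le n^{1/3}$ with probability tending to one. On that event $B_i$ implies
\[
B_i'=\bigl\{\bigl|\|e_i\|-\xi^{1/2}\bigr|\le cn^{-1/2}(1+n^{1/3}+\|\varepsilon_i\|)\bigr\}.
\]
This event depends only on $\varepsilon_i$, and $P(B_1')\to0$. By (M4), (U1) and dominated convergence,
\[
n^{-1}\sum_iE(\|y_i\|^41_{B_i'})\le C\,P(B_1')+8E(\|\varepsilon_1\|^41_{B_1'})\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $Q_j=I_m-\phi_j\phi_j^T=Q+\sum_{k\ne j}\phi_k\phi_k^T$. By \eqref{weights}, \eqref{off} and Lemma~\ref{angles},
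\begin{equation}\label{full}
Q_j\hat S\phi_j=-(2n)^{-1}\sum_iw_ib_{ji}+Q_j\ell_j+o_p(n^{-1/2}).
\end{equation}
The first term on the right is $Q_jS\phi_j$, which has mean zero by \eqref{mean}, (M6) and (M7). So \eqref{full} is $O_p(n^{-1/2})$.

The number $\lambda_j$ is a simple eigenvalue of $\Sigma$. Hence $D_j$ is nonsingular, the $j$th eigenvalue $\tilde\lambda_j$ of $\hat S$ converges to $\lambda_j$, and $\Delta_j=\tilde\phi_j-\phi_j=o_p(1)$. The equation $\hat S\tilde\phi_j=\tilde\lambda_j\tilde\phi_j$ gives
\[
Q_j(\tilde\lambda_jI_m-\hat S)\Delta_j=Q_j\hat S\phi_j .
\]
Since $Q_j(\lambda_jI_m-\Sigma)=\lambda_jI_m-\Sigma$ and $\phi_j^T\Delta_j=-\|\Delta_j\|^2/2$, it follows that
\[
\tfrac12D_j\Delta_j=Q_j\hat S\phi_j+o_p(\|\Delta_j\|).
\]
Thus $\Delta_j=O_p(n^{-1/2})$, and \eqref{full} gives \eqref{baha}. The $j$th block row of $G_n$ is $2D_j^{-1}Q_j(H_{1-\alpha,j},-H_{\alpha j})$.
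\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Anderson, T. W. (1963). Asymptotic theory for principal component analysis. \textit{Ann. Math. Statist.} \textbf{34} 122--148.
\item Brown, B. M. (1985). Multiparameter linearization theorems. \textit{J. Roy. Statist. Soc. Ser. B} \textbf{47} 323--331.
\item Dudley, R. M. (1978). Central limit theorems for empirical measures. \textit{Ann. Probab.} \textbf{6} 899--929.
\item Feng, X. and He, X. (2009). Inference on low-rank data matrices with applications to microarray data. \textit{Ann. Appl. Stat.} \textbf{3} 1634--1654.
\item Feng, X. and He, X. (2014). Statistical inference based on robust low-rank data matrix approximation. \textit{Ann. Statist.} \textbf{42} 190--210.
\item He, X. and Shao, Q.-M. (1996). A general Bahadur representation of M-estimators and its application to linear regression with nonstochastic designs. \textit{Ann. Statist.} \textbf{24} 2608--2630.
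\item Lopuha\"a, H. P. (1999). Asymptotics of reweighted estimators of multivariate location and scatter. \textit{Ann. Statist.} \textbf{27} 1638--1665.
\item Niemiro, W. (1992). Asymptotics for M-estimators defined by convex minimization. \textit{Ann. Statist.} \textbf{20} 1514--1533.
\item Pollard, D. (1991). Asymptotics for least absolute deviation regression estimators. \textit{Econometric Theory} \textbf{7} 186--199.
\item Ritov, Y. (1987). Tightness of monotone random fields. \textit{J. Roy. Statist. Soc. Ser. B} \textbf{49} 331--333.
\item Ruppert, D. and Carroll, R. J. (1980). Trimmed least squares estimation in the linear model. \textit{J. Amer. Statist. Assoc.} \textbf{75} 828--838.
\item van der Vaart, A. W. and Wellner, J. A. (1996). \textit{Weak Convergence and Empirical Processes}. Springer, New York.
\end{list}

\end{document}
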